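\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\HL}{\mathcal{H}_L}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Nef and effective cones of hyperquot schemes on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a vector bundle on a smooth complex projective curve of genus at least $2$. Let $\HL$ be the hyperquot scheme of flags $K_1\subset\dots\subset K_l\subset E$ of subsheaves with prescribed ranks and determinants. We assume that the slopes of the successive quotients increase by large enough amounts. For every type of flag, we prove that $\HL$ is a locally factorial variety, and we determine its Picard group, nef cone, effective cone and canonical divisor. The effective cone is generated by theta divisors of the subquotients $K_j/K_i$, corrected along the steps of rank one. If there are no such steps, it is dual to the cone of expansive motions of a convex polygon with one side held fixed.
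\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth complex projective curve $C$ of genus $g\geqslant2$, a vector bundle $E$ of rank $r$ on it, and integers $0<r_1<\dots<r_l<r$. The hyperquot scheme parametrizes chains of subsheaves
\[0=K_0\subset K_1\subset\dots\subset K_l\subset K_{l+1}=E\]
in which $K_i$ has rank $r_i$ and a given degree $e_i$. It compactifies the space of sections of a flag bundle of $E$. Such schemes appear in the construction of geometric Eisenstein series \cite{La} and in the quantum cohomology of flag varieties \cite{CF}. This article describes their cones of divisors.

For $l=1$ we have a Quot scheme, and much is known. For the trivial bundle on $\PP^1$, the nef, effective and movable cones were found by Str{\o}mme \cite{Str}, Jow \cite{Jow} and Venkatram \cite{Ve}, respectively. In higher genus, Popa and Roth \cite{PR} proved irreducibility in large degree. Gangopadhyay and Sebastian \cite{GS1} proved local factoriality and computed the Picard group. In \cite{GS2} they found the three cones and the canonical divisor when $E$ is trivial and the determinant is fixed. There the Picard rank is two, and the effective cone is bounded by the theta divisors of the kernel and the quotient. Gangopadhyay and Ito \cite{GI} study the birational geometry for arbitrary $E$ using stable pairs.

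For longer flags, irreducibility results are due to Holla \cite{Ho} for flags of subbundles, and to Rasul and Sebastian \cite{RS} for certain nested Quot schemes. The Picard rank can now be as large as $2l$. We shall see that the theta divisors of the $K_i$ and the $E/K_i$ no longer suffice to generate the effective cone, and that this cone need not be simplicial.

We introduce the classes needed to state the result. For $0\leqslant i<j\leqslant l+1$, let $r_{ij}$, $e_{ij}$ and $\mu_{ij}$ be the rank, degree and slope of $F_{ij}:=K_j/K_i$. Put
\[b:=\min_{1\leqslant i\leqslant l}(\mu_{i,i+1}-\mu_{i-1,i}).\]
Choose line bundles $L_i$ of degree $e_i$. Let $\HL$ be the fiber of the determinant map over $([L_1],\dots,[L_l])$, and let $\mc K_i$ be the universal subsheaves. Fix a point $x\in C$ and a line bundle $\kappa$ of degree $g-1$. In additive notation, define
\[\alpha_i:=-\det\mc K_i|_{x\times\HL},\qquad \lambda_i:=-\det R\Gamma(C,\mc K_i\otimes\kappa).\]
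Both vanish for $i=0$ and $i=l+1$. Let $m_i$ be the largest degree of a subsheaf of $E$ of rank $r_i-1$, and put
\[\beta_i:=\lambda_i-(e_i-m_i)\alpha_i,\qquad \theta_{ij}:=r_{ij}(\lambda_j-\lambda_i)-e_{ij}(\alpha_j-\alpha_i).\]
Finally, let $I$ be the set of $i\in\{1,\dots,l\}$ with $r_{i,i+1}=1$. Put $\delta_i:=\theta_{i,i+1}$ for $i\in I$ and $\delta_i:=0$ otherwise, and define
\[\Theta_{ij}:=\theta_{ij}-r_{ij}\delta_i.\]

\begin{theorem}\label{intro}
There is a number $b_0$, depending only on $g$ and $E$, such that the following hold whenever $b\geqslant b_0$.
\begin{enumerate}[label=(\Alph*)]
\item\label{A} The scheme $\HL$ is an integral, locally factorial, local complete intersection. Its Picard group has basis $\alpha_i,\beta_i$ $(1\leqslant i\leqslant l)$, where $\beta_1=0$ is omitted if $r_1=1$. These classes are globally generated and span the nef cone.
\item\label{B} The effective cone is
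\[\Eff(\HL)=\sum_{i<j}\R_{\geqslant0}\Theta_{ij}+\sum_{i\in I}\R_{\geqslant0}\delta_i.\]
If $I$ is empty, it equals the movable cone $\Mov(\HL)$. If $r_{i,i+1}\geqslant2$ for all $0\leqslant i\leqslant l$, it has exactly $l(l+3)/2$ extremal rays and $l(l+1)$ facets.
\item\label{C} The canonical divisor is given by
\[-K_{\HL}=\sum_{i=0}^l\theta_{i,i+1}-(g-1)\sum_{i=1}^l(r_{i+1}-r_{i-1})\alpha_i.\]
If $r_1\geqslant2$, then $\HL$ is Fano exactly when $l=1$ and $r=2r_1-1$.
\end{enumerate}
\end{theorem}

The main assertion is \ref{B}. The points $(r_i,e_i)$ are the vertices of a convex polygon. A curve class assigns a velocity to each vertex, and its intersection with $\theta_{ij}$ measures the rate at which two vertices move apart. Motions in which no distance decreases were studied by Connelly, Demaine and Rote \cite{CDR} and by Rote, Santos and Streinu \cite{RSS}. The extremal ones open the polygon along a hinge. We realize these by pencils of maps between subquotients. For $l=1$ and $E$ trivial, they are the test curves of \cite{GS2}. Steps of rank one produce further extremal classes, which we treat by a degeneration argument.

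For \ref{A} see Theorems \ref{structure} and \ref{nef}, for \ref{B} see Theorem \ref{effective}, and for \ref{C} see Theorem \ref{canonical}.

\section{Recollection of some results on moduli of bundles}

We write $\chi(F,G)=\dim\Hom(F,G)-\dim\Ext^1(F,G)$.

\begin{enumerate}[label=(R\arabic*)]
\item\label{ext} The stack $\mathrm{Coh}$ of coherent sheaves on $C$ is smooth, of dimension $-\chi(F,F)$ at $F$. The stack of exact sequences $0\to F'\to F\to F''\to0$ is smooth over the stack of pairs $(F',F'')$, of relative dimension $-\chi(F'',F')$. See \cite[\S3]{GHS}.

\item\label{pic} Let $\mc M(\rho,N)$ be the fiber over $[N]$ of the map from the stack of rank $\rho$ bundles to the Picard scheme. It is smooth and irreducible of dimension $\rho^2(g-1)-g$. The Picard group of a product of such stacks is generated by the classes $\det\mc F_x$ and $\det R\Gamma(C,\mc F\otimes\kappa)$ of the universal bundles. Indeed, trivializing the first classes gives the stack of bundles with a chosen isomorphism of determinants, whose Picard group is generated by the second \cite{BLS}.

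\item\label{fal} If $F$ is a semistable bundle, there is a nonzero bundle $V$ with $H^0(F\otimes V)=H^1(F\otimes V)=0$ \cite{Fa}.

\item\label{gro} A local complete intersection whose singular locus has codimension at least $4$ is locally factorial \cite[Exp.~XI]{SGA}.

\item\label{ms} For $0<\rho<r$, the bundle $E$ has a subsheaf of rank $\rho$ and degree at least $\rho\mu(E)-g\rho(r-\rho)/r$ \cite{MS}.
\end{enumerate}

\section{Notation and preliminaries}

We use the following conventions.
\begin{itemize}
\item A \emph{constant} is a number which depends only on $g$ and $E$. Finitely many constants will occur, and $b$ is assumed large compared with all of them.
\item $\PP W$ is the space of lines in $W$.
\item For an integer $c\geqslant0$, a sheaf $F$ of positive rank is \emph{$c$-bounded} if every subsheaf satisfies $\deg F'\leqslant\mu(F)\rk F'+c$. This is an open condition. \emph{Bounded} means $c$-bounded for a constant $c$.
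\end{itemize}
For $i<j<k$ we have
\begin{equation}\label{gaps}
\mu_{ik}-\mu_{ij}\geqslant b/r,\qquad \mu_{jk}-\mu_{ik}\geqslant b/r.
\end{equation}
In particular, $e_i\ll0$ for $1\leqslant i\leqslant l$.

\begin{lemma}\label{basic}\leavevmode
\begin{enumerate}
\item The sheaves which are not $c$-bounded have codimension greater than $c$, both in $\mathrm{Coh}$ and in $\mc M(\rho,N)$. The unstable bundles have codimension at least $2$.
\item Let $A$ and $B$ be $c$-bounded bundles. Then $\dim\Aut A\leqslant(2c+1)(\rk A)^2$. If $T$ is a divisor with $\mu(B)-\mu(A)>2c+2g-2+\deg T$, then $H^1(A^\vee\otimes B(-T))=0$.
\item Suppose that $A^\vee\otimes B$ is globally generated, and let $\epsilon=|\rk A-\rk B|$. The maps $A\to B$ which do not have maximal rank at a given point have codimension $\epsilon+1$. Those for which this happens at some point have codimension at least $\epsilon$.
\end{enumerate}
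\end{lemma}

\begin{proof}
By \ref{ext}, the sheaves $F$ having a subsheaf $F'$ of given rank and degree have codimension at least
\[-\chi(F',F/F')=(g-1)\rk F'\rk(F/F')+\rk F\,(\deg F'-\mu(F)\rk F').\]
Twisting by line bundles identifies all fibers of the determinant map, so (1) follows. A nonzero map $B\to A\otimes M$, with $M$ a line bundle, forces $\mu(B)-c\leqslant\mu(A)+c+\deg M$. Hence an endomorphism of $A$ is determined by its values at $2c+1$ points, and Serre duality gives the rest of (2). For (3), evaluate at a point and then let the point vary.
\end{proof}

\section{Picard group of $\HL$}

Let $\mathfrak F$ be the stack of flags $K_1\subset\dots\subset K_{l+1}$ with the given ranks and degrees, where now $K_{l+1}$ is an arbitrary vector bundle. By \ref{ext}, it is smooth over the stack of tuples $(F_{i,i+1})_i$. The scheme $\HL$ is a fiber of the map which records $K_{l+1}$ and the classes $[\det K_i]$, $1\leqslant i\leqslant l$. The source and target of this map are smooth. The difference of their dimensions is
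\[D=\sum_{i=1}^l\big(\chi(K_i,K_{i+1})+r_i^2(g-1)-g\big).\]
So $\HL$ is locally defined by $m$ equations in a smooth variety of dimension $D+m$, for some $m$.

\begin{proposition}\label{bad}
Given $c_0$ and $n$, there are $c\geqslant c_0$ and $b_1$, depending only on $g,r,c_0,n$, with the following property. Suppose that $E$ is $c_0$-bounded and $b\geqslant b_1$. Then the points of $\HL$ at which some $F_{ij}$ is locally free but not $c$-bounded form a set of dimension at most $D-n$.
\end{proposition}

\begin{proof}
Put $c=(2c_0+1)r^2+r^2(g-1)+rg+n$. Let $\mathfrak F'\subset\mathfrak F$ be the open substack where every $F_{k,k+1}$ is $c$-bounded. Its complement has codimension at least $c$.

We claim that the map from $\mathfrak F'$ to $\mathrm{Coh}$ given by $F_{ij}$ is smooth wherever $F_{ij}$ is locally free. By \ref{ext}, the map which records $F_{ij}$ together with its induced flag is smooth. Forgetting this flag is a tower of relative Quot schemes. It is smooth provided that $\Ext^1(F_{ik},F_{k,k+1})=0$ for $i<k<j$. Now $F_{ik}$ is a bundle whose nonzero subsheaves have slope at most $\mu_{k-1,k}+lc$. The nonzero torsion free quotients of $F_{k,k+1}$ have slope at least $\mu_{k,k+1}-c$. Thus $\Hom(F_{k,k+1},F_{ik}\otimes\omega_C)=0$ if $b>(l+1)c+2g-2$, which proves the claim.

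By Lemma \ref{basic}(1), the flags in the statement therefore have codimension at least $c$ in $\mathfrak F$. The map $\HL\to\mathfrak F$ is an $\Aut E$-torsor over a locally closed substack. So our set has dimension at most $\dim\mathfrak F-c+\dim\Aut E$. Since $\dim\mathfrak F=D+r^2(g-1)+lg$, this is at most $D-n$.
\end{proof}

\begin{theorem}\label{structure}
The scheme $\HL$ is a nonempty, integral, locally factorial, local complete intersection of dimension $D$. Its Picard group is generated by the $\alpha_i$ and $\lambda_i$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{bad} with $n\geqslant4$. Let $\mc H^\circ\subset\HL$ be the open set where all the $K_i$ are $c$-bounded. Its complement has dimension at most $D-4$.

Let $\mc U\subset\prod_i\mc M(r_i,L_i)$ consist of the tuples of $c$-bounded bundles. By \eqref{gaps} and Lemma \ref{basic}(2), over $\mc U$ the bundles $K_i^\vee\otimes K_{i+1}$ are globally generated and have no $H^1$. Hence the spaces $\bigoplus_{i=1}^l\Hom(K_i,K_{i+1})$ form a vector bundle $\mc V\to\mc U$. The scheme $\mc H^\circ$ is the open substack of $\mc V$ where all the maps are injective. Its complement in $\mc V$ has codimension at least $2$, by Lemma \ref{basic}(3). So $\mc H^\circ$ is nonempty, smooth and irreducible of dimension $D$.

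Every component of $\HL$ has dimension at least $D$. It follows that $\mc H^\circ$ is dense and that $\HL$ is an integral local complete intersection. It is locally factorial by \ref{gro}. Thus
\[\Pic\HL=\Pic\mc H^\circ=\Pic\mc V=\Pic\mc U=\Pic\Big(\prod_i\mc M(r_i,L_i)\Big),\]
and we conclude by \ref{pic}.
\end{proof}

The bound on $b$ in this section depends on $E$ only through $r$ and $c_0$. We may therefore apply these results to other bounded bundles.

\section{Nef cone of $\HL$}

Put $\nu_i=e_i-m_i$, so that $\beta_i=\lambda_i-\nu_i\alpha_i$. If $r_1=1$, then $\mc K_1=L_1\boxtimes\mc O(-\alpha_1)$, and so $\beta_1=\theta_{01}=0$. The proof below extends the arguments of \cite[\S4]{GS2} to flags in an arbitrary bundle.

\begin{theorem}\label{nef}
The classes $\alpha_i$, together with the $\beta_i$ for $r_i\geqslant2$, form a basis of $\Pic\HL$. They are globally generated and span the nef cone. Numerical and linear equivalence agree on $\HL$.
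\end{theorem}

\begin{proof}
The inclusion $\det K_i\subset\wedge^{r_i}E$ defines a morphism to $\PP\Hom(L_i,\wedge^{r_i}E)$, and $\alpha_i$ is the pullback of $\mc O(1)$.

Let $M$ be a line bundle of degree $g-1-\nu_i$. Then $H^1(E\otimes M)=0$. Hence the spaces $H^0((E/K_i)\otimes M)$ form a vector bundle on $\HL$, with determinant $\beta_i$. It is generated by $H^0(E\otimes M)$ wherever $H^1(K_i\otimes M)=0$. Fix a point of $\HL$. Every line bundle quotient of $K_i$ has degree at least $\nu_i$. Every quotient of higher rank has slope at least $e_i/2$ minus a constant, which exceeds $\nu_i+g$. So each Harder--Narasimhan factor of $K_i$ is a line bundle of degree at least $\nu_i$, or has slope greater than $\nu_i+g$. Thus $H^1(K_i\otimes M)=0$ for general $M$, and $\beta_i$ is globally generated.

It remains to construct curves dual to these classes. On each of them only one $K_i$ will vary.

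Suppose that $r_i\geqslant2$. Choose semistable bundles $K_j$ of rank $r_j$ and determinant $L_j$ for $j\neq i$, and $K^+$ of rank $r_i$ and determinant $L_i(x)$. Let $K^-$ be the kernel of a surjection $K^+\to\C_x^2$. By Lemma \ref{basic}, general maps
\[K_1\to\dots\to K_{i-1}\to K^-,\qquad K^+\to K_{i+1}\to\dots\to E\]
are injective. Let $K_i$ run over the pencil of sheaves strictly between $K^-$ and $K^+$. On this curve $\alpha_i$ has degree $0$ and $\beta_i$ has degree $1$.

Now let $i$ be arbitrary. Fix subbundles $K'\subset K''\subset E$ of ranks $r_i-1$ and $r_i$, independently of the $e_j$, with $\deg K'=m_i$. As above, we can choose $K_1\subset\dots\subset K_{i-1}\subset K'$ with the required determinants. Working in $E/K''$, we can also choose $K''\subset K_{i+1}\subset\dots\subset K_l$. Indeed $\deg K''>e_i$, so the gaps between the successive slopes are still at least $b$. The line bundle $N=L_i\otimes(\det K')^{-1}$ has degree $\nu_i\ll0$. A pencil in $\Hom(N,K''/K')$ gives a family with
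\[0\to K'\boxtimes\mc O\to\mc K_i\to N\boxtimes\mc O(-1)\to0.\]
On this curve $\alpha_i$ has degree $1$ and $\beta_i$ has degree $0$.
\end{proof}

\section{Effective cone}

We begin by showing that the proposed generators are effective. Let $\mc H^\bullet\subset\mc H^\circ$ be the open set where all the $F_{ij}$ are locally free and $c$-bounded. By Proposition \ref{bad} and Lemma \ref{basic}(3), it is nonempty. If $I$ is empty, its complement has codimension at least $2$. On $\mc H^\bullet$, for $i<j<k$, the bundles
\begin{equation}\label{positive}
F_{ij}^\vee\otimes F_{ik}\qquad\text{and}\qquad F_{ik}^\vee\otimes F_{jk}
\end{equation}
are globally generated and have no $H^1$.

\begin{lemma}\label{semistable}
If $(i,j)\neq(0,l+1)$, then $F_{ij}$ is semistable outside a subset of $\mc H^\bullet$ of codimension at least $2$.
\end{lemma}

\begin{proof}
By Lemma \ref{basic}(1), it is enough to show that $\mc H^\bullet\to\mc M(r_{ij},\det F_{ij})$ is smooth. Let $\widetilde F$ be a first order deformation of $F_{ij}$ with fixed determinant. We use the vanishing of $H^1$ for the bundles \eqref{positive}. The inclusion of $F_{i,j-1}$, with its flag, extends to an inclusion of the constant family in $\widetilde F$. If $j\leqslant l$, the inclusion $F_{ij}\to F_{i,j+1}$ extends to $\widetilde F$. If $j=l+1$, the surjection $F_{i-1,j}\to F_{ij}$ lifts to $\widetilde F$. In both cases, taking preimages gives a deformation of the flag in $E$ which has fixed determinants and induces $\widetilde F$.
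\end{proof}

\begin{proposition}\label{generators}
The classes $\delta_i$ and $\Theta_{ij}$ lie in $\Eff(\HL)$. If $I$ is empty, they lie in $\Mov(\HL)$.
\end{proposition}

\begin{proof}
Let $\mc F$ be a flat family of sheaves over $\HL$ of rank $\rho$, degree $e$ and fixed determinant. Put
\[\theta(\mc F)=e\,(\det\mc F)_x-\rho\det R\Gamma(C,\mc F\otimes\kappa).\]
Suppose that one member of the family is semistable, and choose $V$ for it as in \ref{fal}. The determinant of the complex $R\Gamma(C,\mc F\otimes V)$ is a section of $(\rk V/\rho)\,\theta(\mc F)$ which does not vanish at that member. We have $\theta(\mc F_{ij})=\theta_{ij}$ and $\theta_{0,l+1}=0$. So Lemma \ref{semistable} proves everything except the effectivity of $\Theta_{ij}$ for $i\in I$.

For $i\in I$, exterior product gives a map from $\mc F_{i,i+1}$ to the line bundle $\mc G=\det\mc F_{i,i+1}$. It is an isomorphism over $\mc H^\bullet$. Push out $\mc F_{ij}$ along this map. We get a flat family $\mc F'$, which is an extension of $\mc K_j/\mc K_{i+1}$ by $\mc G$ and has semistable general member. Since $\theta(\mc G)=0$, we have $\theta(\mc F')=\theta_{ij}-r_{ij}\delta_i$.
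\end{proof}

We next define the classes which cut out the cone. Let $0\leqslant i\leqslant l$, with $i\neq0$ if $r_1=1$, and let $k\notin\{i,i+1\}$. Define $\gamma_{ik}\in N_1(\HL)$ by
\[(\alpha_m\cdot\gamma_{ik},\ \lambda_m\cdot\gamma_{ik})=
\begin{cases}
(r_{km},e_{km})&\text{if }k<m\leqslant i,\\
(r_{mk},e_{mk})&\text{if }i<m<k,\\
(0,0)&\text{otherwise.}
\end{cases}\]
Put $\gamma_{i,i+1}=0$. For $i\in I$ and $k<i<h$, put
\[\gamma_{kih}:=r_{ih}\gamma_{ik}+r_{ki}\gamma_{ih}.\]

\begin{lemma}\label{lines}
If $k<i$, or if $r_{i,i+1}\geqslant2$, then $\gamma_{ik}$ is nonnegative on effective divisors.
\end{lemma}

\begin{proof}
We construct a curve of class $\gamma_{ik}$ through each point of $\mc H^\bullet$. If $k<i$, take a general line in $\PP\Hom(F_{ki},F_{k,i+1})$ through the inclusion. By Lemma \ref{basic}(3), it consists of injective maps of sheaves. Transporting the flag of $F_{ki}$ along these maps gives a family with $\mc F_{km}=F_{km}\boxtimes\mc O(-1)$ for $k<m\leqslant i$.

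If $k>i+1$, take a general line in $\PP\Hom(F_{ik},F_{i+1,k})$ through the projection. As $r_{i,i+1}\geqslant2$, it consists of surjections. Taking preimages gives a family with $\mc F_{mk}=F_{mk}\boxtimes\mc O(1)$ for $i<m<k$. In both cases the remaining $K_m$ are constant.
\end{proof}

For the classes $\gamma_{kih}$ we need one more family of curves. Let $G$ and $Q$ be bundles of ranks $q+1$ and $q$, and let $N=\det G\otimes(\det Q)^{-1}$. The maximal minors of a map $\psi\colon G\to Q$ define a map $\nu(\psi)\colon N\to G$ with $\psi\circ\nu(\psi)=0$. It is homogeneous of degree $q$ in $\psi$. Let $t(\psi)\leqslant\infty$ be the length of the cokernel of $\psi$. When it is finite, the zero divisor of $\nu(\psi)$ is the divisor of this cokernel.

\begin{lemma}\label{minors}
Let $G$ be a $c$-bounded bundle of rank $q+1\geqslant3$ and let $N$ be a line bundle. Let $W\subset\Hom(N,G)$ be a subspace of codimension $m$ which surjects onto $(N^{-1}\otimes G)|_T$ for every effective divisor $T$ of degree at most $m+1$. Assume that $\mu(G)-\deg N$ is large compared with $g,q,c,m$. Then a general element of $W$ has a semistable cokernel $Q$. Moreover, the quotient map lies on a complete irreducible curve $\Gamma\subset\PP\Hom(G,Q)$ such that $t(\psi)\leqslant1$ and $\nu(\psi)\in W$ for all $\psi\in\Gamma$.
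\end{lemma}

\begin{proof}
Let $\mc M=\mc M(q,\det G\otimes N^{-1})$. For semistable $Q\in\mc M$, put
\[Y_Q=\{\psi\in\Hom(G,Q):\nu(\psi)\in W\}.\]
This cone is defined by $m$ equations. So each component has dimension at least $y:=\chi(G,Q)-m$, which is large. By Riemann--Roch,
\begin{equation}\label{y}
y=\dim\PP W-\dim\mc M.
\end{equation}

A map with $t(\psi)\geqslant m+2$ factors through a subsheaf $Q'\subset Q$ of colength $m+2$. These subsheaves depend on $q(m+2)$ parameters. Each imposes $(q+1)(m+2)$ conditions on $\psi$, because $H^1(G^\vee\otimes Q')=0$. Hence such maps form a set of dimension at most $y-2$.

For $0\leqslant t\leqslant m+1$, we count the isomorphism classes of pairs $(Q,\psi)$ with $\psi\in Y_Q$ and $t(\psi)=t$. These pairs have no nontrivial automorphisms. The point $[\nu(\psi)]\in\PP W$ has a zero divisor $T$ of degree $t$. By our assumption on $W$, it lies in a set of codimension at least $(q+1)t-t=qt$. It determines the image $G/N(T)$ of $\psi$. The bundle $Q$ is obtained from this image by $t$ elementary modifications at the points of $T$, which depend on at most $(q-1)t$ parameters. So the pairs form a family of dimension at most $\dim\PP W-t$. By \eqref{y}, for general $Q$ the locus $t(\psi)=t$ in $Y_Q$ has dimension at most $y-t$.

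Thus, for general $Q$, the surjections are dense in $Y_Q$, and the closed subset $t(\psi)\geqslant2$ has codimension at least $2$ in every component. In particular, a general $Q$ is the cokernel of an element of $W$. As $W$ is irreducible, the cokernel of its general element is general in $\mc M$. We obtain $\Gamma$ by cutting a component of $\PP Y_Q$ with general hyperplanes through the quotient map.
\end{proof}

\begin{proposition}\label{triples}
For $i\in I$ and $k<i<h$, the class $\gamma_{kih}$ is nonnegative on effective divisors.
\end{proposition}

\begin{proof}
By Lemma \ref{lines}, we may assume that $h>i+1$. Let $\xi$ be a line bundle with a nonzero section, and put
\[d=\xi\cdot\gamma_{ik},\qquad d'=\xi\cdot\gamma_{ih},\qquad a=r_{ki},\qquad q=r_{ih}.\]
We must prove that $qd+ad'\geqslant0$. Choose a general point of $\HL$, so that the section does not vanish there. We keep fixed its members $K_m$ for $m\leqslant k$ and $m\geqslant h$, the bundle $B=F_{kh}$, and the abstract bundle $A=F_{ki}$ with its flag. The bundles $A$ and $B$ are bounded.

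\smallskip
\emph{Step 1: replacing $A$ by a sum of line bundles.} Up to twist, $A$ belongs to a bounded family. So it has a filtration with line bundle quotients $N_1,\dots,N_a$ whose degrees differ from $\mu(A)$ by at most a constant. Put $A_0=\bigoplus N_s$.

Let $\mc H'$ be the hyperquot scheme of flags $B_i\subset B_{i+1}\subset\dots\subset B_{h-1}\subset B$, where $B_m$ has the rank and determinant of $F_{km}$. Let $X$ be the fiber of $\mc H'\to\mc M(a,\det A)$ over $A_0$. It parametrizes such flags with an isomorphism $A_0\cong B_i$. Apply Proposition \ref{bad} to $\mc H'$, with a constant $n\geqslant\dim\Aut A_0+a^2(g-1)+4$, and call the resulting constant $c'$. Let $S$ be the smooth irreducible variety of flags $B_{i+1}\subset\dots\subset B_{h-1}\subset B$ with $c'$-bounded members.

The part $X^\circ$ of $X$ lying over $S$ is open in the vector bundle with fibers $\Hom(A_0,B_{i+1})$. It has the expected dimension $\dim\mc H'-\dim\mc M(a,\det A)$. Its complement has dimension at most $\dim\mc H'-n+\dim\Aut A_0$, which is smaller by at least $4$. As in Theorem \ref{structure}, it follows that $X$ is a normal integral local complete intersection.

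Let $\mc W$ and $\mc W_s$ be the vector bundles on $S$ with fibers $\Hom(A,B_{i+1})$ and $\Hom(N_s,B_{i+1})$. The injective maps form an open subset of $\PP\mc W$ whose complement has codimension at least $2$, and this subset maps to $\HL$. Write $\xi$ in terms of the $\alpha_m$ and $\lambda_m$, and let $\eta$ be the sum of the terms with $i<m<h$. We may regard $\eta$ as a line bundle on $S$ and on $X$. The pullback of $\xi$ to $\PP\mc W$ is $\mc O(d)\otimes\eta$. So we obtain a nonzero section of $\mathrm{Sym}^d\mc W^\vee\otimes\eta$.

The bundle $\mc W$ has a filtration with quotients $\mc W_s$. Hence there are $d_s\geqslant0$ with $\sum d_s=d$ such that
\[\eta\otimes\bigotimes_s\mathrm{Sym}^{d_s}\mc W_s^\vee\]
has a nonzero section. This gives a nonzero section $\sigma$ of $\eta$ on $X^\circ$, homogeneous of degree $d_s$ in the map $N_s\to B$. By normality, $\sigma$ extends to $X$. It now suffices to prove that $qd_s+d'\geqslant0$ for each $s$.

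\smallskip
\emph{Step 2: moving one summand.} Let $A'$ be a sum of some of the summands other than $N_s$. Suppose that $A'\subset B$ is a subbundle with bounded quotient $G$. The image $W$ of $\Hom(N_s,B)$ in $\Hom(N_s,G)$ has codimension at most $\dim\Ext^1(N_s,A')$, which is at most a constant. By \eqref{gaps} and Lemma \ref{basic}(2), it satisfies the hypotheses of Lemma \ref{minors}. We apply that lemma to one summand at a time. It shows that, for general $\phi\colon A_0\to B$, the restriction of $\phi$ to any nonempty sum of the $N_s$ has a semistable cokernel.

The fiber of $X\to\Hom(A_0,B)$ over such a $\phi$ is a fixed determinant hyperquot scheme of $Q=B/\phi(A_0)$. It is nonempty and irreducible by Theorem \ref{structure}. Since $X$ is irreducible and $\phi$ is general, $\sigma$ does not vanish identically on this fiber.

Now take $A'=\bigoplus_{s'\neq s}N_{s'}$ and $G=B/\phi(A')$. Let $\Gamma$ be the curve given by Lemma \ref{minors}. The universal map $G\to Q\boxtimes\mc O_\Gamma(1)$ is surjective except at finitely many points of $C\times\Gamma$, where its image is a hyperplane. Choose a general flag $Q_{i+1}\subset\dots\subset Q_{h-1}\subset Q$ in the above fiber. It consists of subbundles, and $Q_{i+1}$ has rank one. By the global generation in the proof of Theorem \ref{structure}, $Q_{i+1}$ is transverse to these finitely many hyperplanes. So the maps
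\[B\to G\to(Q/Q_m)\boxtimes\mc O_\Gamma(1),\qquad i<m<h,\]
are surjective on all of $C\times\Gamma$. Let $\mc B_m$ be their kernels. On this family, $\eta$ has degree $d'\deg\Gamma$.

Choose a linear section of $\Hom(N_s,B)\to W$ whose image contains $\phi|_{N_s}$. Use it to lift the maps $\nu(\psi)$. We get a map
\[A'\oplus\big(N_s\boxtimes\mc O_\Gamma(-q)\big)\to\mc B_{i+1}\]
which is injective over each point of $\Gamma$. After locally trivializing $\mc O_\Gamma(1)$, this is a family of points of $X$. By homogeneity, $\sigma$ pulls back to a section of a line bundle of degree $(qd_s+d')\deg\Gamma$. This section is nonzero at the original quotient map. Therefore $qd_s+d'\geqslant0$.
\end{proof}

It remains to show that we have found enough inequalities. The points $p_m=(r_m,e_m)$, $0\leqslant m\leqslant l+1$, are the vertices of a strictly convex polygon in counterclockwise order. For $\gamma\in N_1(\HL)_\R$, put $v_m=(\lambda_m\cdot\gamma,-\alpha_m\cdot\gamma)$. Then $v_0=v_{l+1}=0$ and
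\begin{equation}\label{motion}
\theta_{ij}\cdot\gamma=\langle p_j-p_i,\ v_j-v_i\rangle.
\end{equation}

Let $J(u_1,u_2)=(u_2,-u_1)$. For $\gamma=\gamma_{ik}$, the nonzero $v_m$ are $\pm J(p_m-p_k)$, all with the same sign. Thus one part of the polygon rotates about $p_k$, and the other is fixed. We say that $\gamma_{ik}$ \emph{cuts} a pair of indices if $k$ lies strictly between them in the list
\begin{equation}\label{list}
i+1,\ \dots,\ l+1,\ 0,\ \dots,\ i.
\end{equation}
No three vertices are collinear. So by \eqref{motion}, $\theta_{mm'}\cdot\gamma_{ik}\neq0$ exactly when $\gamma_{ik}$ cuts $\{m,m'\}$. The only side which it cuts is $\{i,i+1\}$.

For $i\in I$ and $k<i<j\leqslant h$, direct substitution gives
\[\theta_{ij}\cdot\gamma_{kih}=r_{ij}\,r_{ki}r_{ih}(\mu_{ih}-\mu_{ki}),\]
so that $\Theta_{ij}\cdot\gamma_{kih}=0$. It follows that $\gamma_{kih}$ vanishes on $\delta_m$ for $m\neq i$. It also vanishes on $\Theta_{mm'}$ whenever $m$ and $m'$ lie together in one of the three sets
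\begin{equation}\label{three}
[k,i],\qquad[i,h],\qquad[0,k]\cup[h,l+1].
\end{equation}

\begin{lemma}\label{four}
Let $w<x<y<z$ be indices. Some combination of $\Theta_{wy}$ and $\Theta_{xz}$ with positive coefficients equals a combination of $\Theta_{wx},\Theta_{xy},\Theta_{yz},\Theta_{wz},\delta_x,\delta_y$ with positive coefficients.
\end{lemma}

\begin{proof}
The four vertices satisfy an affine relation $\sum u_mp_m=0$, $\sum u_m=0$, whose coefficients alternate in sign. By \eqref{motion}, we have $\sum_{m<m'}u_mu_{m'}\theta_{mm'}=0$. The two diagonals have positive coefficients, and the four sides have negative ones. Substitute $\theta_{mm'}=\Theta_{mm'}+r_{mm'}\delta_m$. The coefficient of $\delta_w$ is $0$. Those of $\delta_x$ and $\delta_y$ are $u_wu_xr_{wx}<0$ and $u_yu_zr_{yz}<0$.
\end{proof}

When all steps have rank at least two, the next proposition is the description of the extremal expansive motions of a convex polygon; compare \cite{RSS}.

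\begin{proposition}\label{dual}
Let $\mc C\subset N_1(\HL)_\R$ be the cone on which all $\Theta_{ij}$ and $\delta_i$ are nonnegative. It is generated by the $\gamma_{ik}$ with $r_{i,i+1}\geqslant2$ and the $\gamma_{kih}$ with $i\in I$.
\end{proposition}

\begin{proof}
These classes lie in $\mc C$ by Proposition \ref{generators}, Lemma \ref{lines} and Proposition \ref{triples}. Let $0\neq\gamma\in\mc C$. Call a pair $\{m,m'\}$ \emph{tight} if $\Theta_{mm'}\cdot\gamma=0$. We shall find a nonzero class $\gamma'$ in the statement which vanishes on every $\Theta_{mm'}$ and $\delta_m$ on which $\gamma$ vanishes.

\smallskip
\emph{Case 1: $\delta_i\cdot\gamma>0$ for some $i\in I$.} Let $k<i$ be minimal with $\{k,i\}$ tight, and take $k=i-1$ if there is no such index. Let $h>i$ be maximal with $\{i,h\}$ tight; it exists because $\Theta_{i,i+1}=0$. We claim that every tight pair $m<m'$ lies in one of the sets \eqref{three}. By the choice of $k$ and $h$, this holds for pairs containing $i$. Any other pair violating the claim satisfies one of
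\[m<k<m'<i,\qquad i<m<h<m',\qquad k<m<i<m',\qquad m<i<m'<h.\]
It then crosses a tight diagonal $\{k,i\}$ or $\{i,h\}$, and we apply Lemma \ref{four}. In the first case $\{m,i\}$ is tight, and in the second $\{i,m'\}$ is tight. In the last two cases $\delta_i\cdot\gamma=0$. Each of these is a contradiction. So we may take $\gamma'=\gamma_{kih}$.

\smallskip
\emph{Case 2: $\delta_i\cdot\gamma=0$ for all $i$.} Now $\Theta_{mm'}\cdot\gamma=\theta_{mm'}\cdot\gamma$. Suppose that every side of the polygon is tight. Reading indices cyclically, we can write $v_{m+1}-v_m=\omega_mJ(p_{m+1}-p_m)$. The number \eqref{motion} for the pair $\{m-1,m+1\}$ equals
\[(\omega_m-\omega_{m-1})\det(p_m-p_{m-1},\ p_{m+1}-p_m).\]
The determinants are positive, so $\omega_m\geqslant\omega_{m-1}$ for all $m$. Hence all the $\omega_m$ equal $\omega_{l+1}=0$. This gives $\gamma=0$, which was excluded.

So some side $\{i,i+1\}$ with $0\leqslant i\leqslant l$ is not tight. Necessarily $r_{i,i+1}\geqslant2$. Write the list \eqref{list} as $q_1,\dots,q_{l+2}$. Suppose that each interior entry lies strictly between the members of a tight pair. Considering $q_2$, we find a tight pair $\{q_1,q_s\}$ with $s\geqslant3$. Take $s$ maximal; then $s<l+2$. Considering $q_s$, we find a tight pair $\{q_u,q_w\}$ with $1<u<s<w$. By Lemma \ref{four}, $\{q_1,q_w\}$ is tight, contrary to the choice of $s$. Hence some $\gamma_{ik}$ cuts no tight pair, and we take $\gamma'=\gamma_{ik}$.

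\smallskip
Case 2 also shows that $\mc C$ contains no line, so it is generated by its extremal rays. In both cases $\gamma-\epsilon\gamma'\in\mc C$ for small $\epsilon>0$. If $\gamma$ is extremal, it is therefore a multiple of $\gamma'$.
\end{proof}

We can now prove part \ref{B} of Theorem \ref{intro}.

\begin{theorem}\label{effective}
The cone $\Eff(\HL)$ is generated by the $\Theta_{ij}$ and the $\delta_i$. If $I$ is empty, it equals $\Mov(\HL)$. If every step has rank at least two, it has $l(l+3)/2$ extremal rays, spanned by the $\theta_{ij}$ with $(i,j)\neq(0,l+1)$, and $l(l+1)$ facets, cut out by the $\gamma_{ik}$.
\end{theorem}

\begin{proof}
By Lemma \ref{lines} and Propositions \ref{triples} and \ref{dual}, an effective divisor is nonnegative on $\mc C$. By duality of polyhedral cones, it is a nonnegative combination of the $\Theta_{ij}$ and $\delta_i$. Proposition \ref{generators} gives the reverse inclusion and the assertion about $\Mov(\HL)$.

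Assume that every step has rank at least two. Let $P$ and $P'$ be distinct pairs, both different from $\{0,l+1\}$. Choose $k\in P\setminus P'$. The arc of the polygon which joins the members of $P'$ and avoids $k$ contains a side $\{i,i+1\}$ with $0\leqslant i\leqslant l$. Then $\gamma_{ik}$ cuts $P'$ but not $P$. So the sum of the $\gamma_{ik}$ which do not cut $P$ vanishes on $\theta_P$ and is positive on every other nonzero generator. Thus the $\theta_P$ span distinct extremal rays.

Finally, suppose that $\gamma$ vanishes on $\theta_{mm'}$ for all pairs not cut by $\gamma_{ik}$. By \eqref{motion}, it is an infinitesimal rigid motion on each of the two parts of the polygon meeting at $p_k$. It is zero on the part containing $p_0$ and $p_{l+1}$, so it is a multiple of $\gamma_{ik}$. Hence each $\gamma_{ik}$ defines a facet. These facets are distinct, because the pairs cut by $\gamma_{ik}$ determine $i$ and $k$.
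\end{proof}

\section{Canonical divisor}

\begin{theorem}\label{canonical}
We have
\[-K_{\HL}=\sum_{i=0}^l\theta_{i,i+1}-(g-1)\sum_{i=1}^l(r_{i+1}-r_{i-1})\alpha_i.\]
If $r_1\geqslant2$, this class is ample exactly when $l=1$ and $r=2r_1-1$.
\end{theorem}

\begin{proof}
We may compute on $\mc H^\circ\subset\mc V$. Let $c_{ij}$ be the class of $\det R\Gamma(C,\mc K_i^\vee\otimes\mc K_j)$. The vector bundle $\mc V\to\mc U$ contributes $\sum c_{i,i+1}$ to the anticanonical class, and the stack $\mc U$ contributes $-\sum c_{ii}$. Since the determinants are fixed, Grothendieck--Riemann--Roch gives
\[c_{ij}=-r_i\lambda_j-r_j\lambda_i+e_i\alpha_j+e_j\alpha_i+(g-1)(r_i\alpha_j-r_j\alpha_i).\]
Summing yields the formula.

In the basis of Theorem \ref{nef}, the formula reads $-K_{\HL}=\sum(s_i\beta_i+t_i\alpha_i)$, where
\begin{align*}
s_i&=2r_i-r_{i-1}-r_{i+1},\\
t_i&=(s_i-2)e_i+e_{i-1}+e_{i+1}-s_im_i-(g-1)(r_{i+1}-r_{i-1}).
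\end{align*}
For $r_1\geqslant2$, the class is ample exactly when all $s_i$ and $t_i$ are positive. Recall that $e_1,\dots,e_l\ll0$.

Let $l=1$. Then $t_1>0$ if $s_1=1$, and $t_1<0$ if $s_1\geqslant3$. If $s_1=2$, then $r_1-1=r/2$, and \ref{ms} gives $t_1\leqslant gr/2-(g-1)r\leqslant0$.

Let $l\geqslant2$. Ampleness would force $s_i=1$ for all $i$. Then
\[t_1+t_2=e_3-m_1-m_2-(g-1)(r_2+r_3-r_1),\]
which is negative if $l\geqslant3$. If $l=2$, then $(r_1-1)+(r_2-1)=r$. By \ref{ms} we have $m_1+m_2\geqslant\deg E-gr/2$, so again $t_1+t_2<0$.
\end{proof}

\end{document}
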